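\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{\Large\bf Sharp bounds on Moyal anticommutators and propagators for Dirac field in arbitrary states on noncommutative spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Moyal anticommutator of the free Dirac field is known to have its commutative expectation value in the vacuum and in momentum occupation eigenstates. We bound it, and the propagator, in all states, for spatial noncommutativity $\theta$. For a fixed normalized wave packet both are bounded uniformly in $\theta$ and in the number of particles. As $\theta\to\infty$, the largest occupation number of the packet lies between $2$ and $4$, the propagator is at most $4$, and the anticommutator is at most $3+2\sqrt2$. On commutative spacetime all three suprema equal $1$. The constants $4$ and $3+2\sqrt2$ are optimal. We also obtain a kinetic energy inequality whose constant does not depend on $\theta$.
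\end{abstract}

PACS numbers: 11.10.Nx, 03.70.+k, 05.30.Fk

\vskip 0.5cm

The idea that the coordinates of an event fail to commute goes back to Snyder [1], and Connes [2] gave it a geometric framework. Doplicher, Fredenhagen and Roberts [3] related it to gravitational limits on localization and constructed free fields on such a spacetime. It later appeared in string theory [4]. The resulting field theories are reviewed in Refs. [5,6].

Ma [7] showed that the Moyal anticommutator of the Dirac field has its ordinary expectation value in the vacuum and in momentum occupation eigenstates, and that the vacuum propagator is unchanged. All these states are translation invariant. Other states behave differently, because several Moyal fermions can occupy one wave packet [8]. The elementary bound on the field grows with the particle number [9,10], and the usual Pauli bound requires a negative semidefinite exchange kernel [9,11]. For smooth packets, estimates of Calder\'on--Vaillancourt type [12,13] remove the dependence on the particle number, but they grow with $\theta$. At large $\theta$ the field resembles a large matrix with fermionic entries. The moments of such matrices have planar limits [14], but Shlyakhtenko [15] recently showed that operator norms need not converge to their planar values. In this paper we obtain bounds that are uniform in both $\theta$ and the state, and we find their optimal constants for $\theta\to\infty$.

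The coordinates satisfy
$$
[\hat x^\mu,\hat x^\nu]=i\theta^{\mu\nu}. \eqno(1)
$$
We assume $\theta^{0i}=0$. After a rotation, the only nonzero components are $\theta^{12}=-\theta^{21}=\theta>0$. Let $\hat x^1,\hat x^2$ act irreducibly on $V=L^2(\mathbb R)$, and put $W(p)=e^{i(p_1\hat x^1+p_2\hat x^2)}$. These operators multiply like plane waves under the Moyal star-product:
$$
W(p)W(q)=e^{-i\theta\,p\times q/2}\,W(p+q),\qquad p\times q=p_1q_2-p_2q_1. \eqno(2)
$$

Let $\psi$ be the ordinary massive Dirac field at time zero on its Fock space $\mathcal F$. For Schwartz spinors $f,g$ on $\mathbb R^3$ we write $\psi(f)=\int f^\dagger\psi$, so that $\{\psi(f),\psi(g)^\dagger\}=\langle f,g\rangle$. As in Refs. [3,7], the noncommutative field is obtained by inserting $\hat x$ into the Fourier expansion:
$$
\Psi(f)=\int d^3k\;W(k_\perp)\otimes\hat f(k)^\dagger\hat\psi(k),\qquad k_\perp=(k_1,k_2). \eqno(3)
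$$
It acts on $V\otimes\mathcal F$. If $\mathbf P$ is the total momentum, conjugation by $W(\mathbf P_\perp)$ replaces $W(k_\perp)\otimes\hat\psi(k)$ by $1\otimes\hat\psi(k)e^{i\theta k_\perp\times\mathbf P_\perp/2}$. Our norm bounds therefore also hold for the twisted oscillators of Refs. [8,10].

The Moyal anticommutator is $\{\Psi(f),\Psi(g)^\dagger\}$. By Eq. (2), its Weyl symbol at a point $a\in\mathbb R^2$ is
$$
\psi(f_a)\star\psi(g_a)^\dagger+\psi(g_a)^\dagger\star\psi(f_a), \eqno(4)
$$
where $f_a$ is $f$ translated by $a$. This is the smeared form of the quantity studied in Ref. [7]. In a translation invariant state of the field, the two-point function is diagonal in $k$. The factors $W$ then cancel and the expectation value is $\langle f,g\rangle$, which is the result of Ref. [7].

Now let $\|f\|=1$. The suprema over all states of the occupation number and of the anticommutator are
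$$
\mathcal N_\theta(f)=\|\Psi(f)^\dagger\Psi(f)\|,\qquad
\mathcal A_\theta(f)=\|\{\Psi(f),\Psi(f)^\dagger\}\|. \eqno(5)
$$
Both equal $1$ for $\theta=0$. We introduce the transverse momentum density
$$
w(p)=\int dk_3\,|\hat f(-p,k_3)|^2,\qquad \|w\|_*=\sup_p\,(1+|p|)^4w(p). \eqno(6)
$$
Our main result is the following.

{\it There is a universal constant $C_0$ such that, for every $\theta$ and every normalized Schwartz spinor $f$,
$$
\mathcal N_\theta(f)\le\mathcal A_\theta(f)\le C_0\|w\|_*. \eqno(7)
$$
For every such $f$,
$$
2\le\liminf_{\theta\to\infty}\mathcal N_\theta(f)\le\limsup_{\theta\to\infty}\mathcal N_\theta(f)\le4,
\qquad \limsup_{\theta\to\infty}\mathcal A_\theta(f)\le3+2\sqrt2. \eqno(8)
$$
For every $\epsilon>0$ there is such an $f$ with}
$$
\liminf_{\theta\to\infty}\mathcal N_\theta(f)\ge4-\epsilon,\qquad
\liminf_{\theta\to\infty}\mathcal A_\theta(f)\ge3+2\sqrt2-\epsilon. \eqno(9)
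$$

By scaling, $\theta\to\infty$ is also the limit of large transverse momenta at fixed $\theta$. To prove these statements we first estimate block matrices with fermionic entries. We then compare the field with such matrices, and finally construct states that give the lower bounds.

\medskip

By a fermionic matrix we mean a matrix $Q$ whose entries are smeared fermionic creation operators $c^\dagger(\cdot)$. For a numerical matrix $M$ we then have $\tr(MQ)=c^\dagger(\xi(M))$ with $\xi$ linear. We call $q(M)=\|\xi(M)\|^2$ the covariance of $Q$. Norms do not depend on the representation of the canonical anticommutation relations, so we may treat $\psi^\dagger$ as a creation operator. Thus $\Psi(f)^\dagger$ is a fermionic matrix $Q_w$ on $V$, with covariance
$$
q_w(M)=\int d^2p\;w(p)\,|\tr MW(p)|^2 \eqno(10)
$$
for $M$ of finite rank. We use the two norms
$$
\nu_1(Q)=\|Q\|,\qquad \nu_2(Q)=\|QQ^\dagger+Q^\dagger Q\|^{1/2}, \eqno(11)
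$$
and write $\nu$ for either one. The second is the norm of the row $(Q,Q^\dagger)$, so neither increases under a compression $Q\to PQP$. For an infinite matrix, $\nu$ means the supremum over finite-dimensional compressions. When this is finite, $Q$ is a bounded operator and Eq. (11) applies directly.

We need two elementary facts. The first is a comparison rule for covariances:
$$
q\le q_1+q_2\quad\Longrightarrow\quad\nu(Q)\le\nu(Q_1)+\nu(Q_2). \eqno(12)
$$
To see it, realize $Q_1$ and $Q_2$ on orthogonal modes. Then $Q'=Q_1+Q_2$ has covariance $q_1+q_2$, so $\xi=T\xi'$ for a contraction $T$. The isometry $v\mapsto Tv\oplus(1-T^\dagger T)^{1/2}v$ embeds the fermion algebra into a larger one. Compressing to the vectors in which the added modes are empty turns the image of $Q'$ into $Q$.

The second fact concerns the $d\times d$ matrix $C=(c^\dagger_{ab})$ of $d^2$ orthonormal modes. Its covariance is the squared Hilbert--Schmidt norm $\|M\|_2^2$, and
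$$
\|C\|^2\le2d. \eqno(13)
$$
Indeed, $(C^\dagger C)_{bb'}=d\,\delta_{bb'}-\sum_ac^\dagger_{ab'}c_{ab}$. At fixed particle number this says $C^\dagger C=d-\sum_i(0\,i)$, where $(0\,i)$ exchanges the matrix index with the column index of particle $i$. The sum is a Jucys--Murphy element. Its eigenvalues on tensor powers of $\mathbb C^d$ are contents of boxes in Young diagrams with at most $d$ rows [16], so they are at least $1-d$.

\medskip

We turn to block matrices. Fix finitely many $K\times K$ matrices $\alpha_e$, and let $C_e$ be $n\times n$ matrices of the above kind, built on mutually orthogonal modes. Put
$$
H=\frac1{\sqrt n}\sum_e(\alpha_e\otimes C_e+\alpha_e^\dagger\otimes C_e^\dagger),\qquad
\eta(Y)=\sum_e(\alpha_eY\alpha_e^\dagger+\alpha_e^\dagger Y\alpha_e). \eqno(14)
$$
We shall show that, for every positive definite $K\times K$ matrix $Y$,
$$
\limsup_{n\to\infty}\|H\|\le\lambda_0:=\|Y^{-1}+\eta(Y)\|. \eqno(15)
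$$
The right side has the form of Lehner's formula for free operators [17]. The use of a matrix-valued resolvent equation follows Haagerup and Thorbj\o rnsen [18]. Here, however, the estimates must hold as operator inequalities on Fock space.

Introduce the Hermitian matrices $(C_e+C_e^\dagger)/\sqrt n$ and $-i(C_e-C_e^\dagger)/\sqrt n$, and relabel them as $\Gamma_e$. Then $H=\sum_e\beta_e\otimes\Gamma_e$ with Hermitian $\beta_e$, and
$$
\eta(Y)=2\sum_e\beta_eY\beta_e,\qquad
\{\Gamma_{e,ab},\Gamma_{e',a'b'}\}=\frac2n\,\delta_{ee'}\delta_{ab'}\delta_{ba'}. \eqno(16)
$$
A tilde denotes conjugation by fermion parity, and $X_\pm=(X\pm\tilde X)/2$. Since $\tilde H=-H$, the largest eigenvalue of $H$ is $\|H\|$. By Eq. (13) it is bounded in $n$. Suppose that Eq. (15) fails, and pass to a subsequence along which $\|H\|\to\lambda>\lambda_0$.

For $z>\|H\|$ let $G=(z-H)^{-1}$, so that $\tilde G=(z+H)^{-1}$. Its blocks $G_{ab}$, $1\le a,b\le n$, are $K\times K$ matrices of Fock space operators. Put $\mathsf E(X)=n^{-1}\sum_aX_{aa}$ and $U=\mathsf E(G)$. With $E_{ab}$ denoting matrix units, Eq. (16) gives $\{\Gamma_{e,ab},H\}=(2/n)\beta_e\otimes E_{ba}$. Hence
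$$
\Gamma_{e,ab}G_{a'b'}-\tilde G_{a'b'}\Gamma_{e,ab}=\frac2n\,\tilde G_{a'b}\,\beta_e\,G_{ab'}. \eqno(17)
$$
Inserting this into $zG-1=HG$, we obtain the exact equation
$$
zG_{ab'}-\delta_{ab'}=\sum_{e,b}\beta_e\tilde G_{bb'}\Gamma_{e,ab}+\eta(\tilde U)G_{ab'}. \eqno(18)
$$
We reach a contradiction in four steps.

First, for fixed $z>\lambda$ the entries of $U$ become even and commuting. Write $X\approx X'$ if $\|X-X'\|\to0$ as $n\to\infty$. Equation (17) gives
$$
\Gamma_{e,ab}U-\tilde U\Gamma_{e,ab}=\frac2{n^2}\sum_{a'}\tilde G_{a'b}\beta_eG_{aa'}.
$$
Both $\sum_{a',b}\tilde G_{a'b}(\tilde G_{a'b})^\dagger$ and $\sum_{a,a'}(G_{aa'})^\dagger G_{aa'}$ have norm at most $n\|G\|^2$. For unit vectors $(\zeta_a)$ and $(\zeta'_b)$, the Cauchy--Schwarz inequality therefore gives
$$
\Big|\sum_{a,b,a'}\langle(\tilde G_{a'b})^\dagger\zeta_a,\;\beta_eG_{aa'}\zeta'_b\rangle\Big|\le n\|\beta_e\|\|G\|^2.
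$$
Thus $Hu\approx\tilde uH$ for each entry $u$ of $U$. It follows that $Gu_+\approx u_+G$ and $Gu_-\approx u_-\tilde G$. Applying $\mathsf E$, we find $vu_+\approx u_+v$ and $v_-u_-\approx-u_-v_-$ for every entry $v$ of $U$. The choice $v=u^\dagger$ gives $u_-\approx0$.

Let $\mathfrak Q$ be the $C^*$-algebra of bounded sequences of Fock space operators, modulo the sequences that tend to zero. We have shown that $U(z)$ defines a $K\times K$ matrix over $\mathfrak Q$ whose entries are even and generate a commutative $C^*$-algebra. We may therefore treat it as a continuous function with values in numerical matrices.

Second, if $z-\eta(U)$ is positive and invertible over $\mathfrak Q$, then
$$
U\le(z-\eta(U))^{-1}\quad\hbox{over }\mathfrak Q. \eqno(19)
$$
Let $t$ denote transposition of all matrix indices, with the Fock space operators left untouched. Put $Z=z-\eta(U_+)^t$. By the first step, $Z$ is bounded below by a positive constant for large $n$. For $Kn\times Kn$ matrices of operators define
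$$
\tn{X}=\Big\|\frac1n\sum_{i,j}X_{ij}(X_{ij})^\dagger\Big\|^{1/2}.
$$
This norm satisfies $\tn{X^t}=\tn X\le\sqrt K\|X\|$ and $\tn{XR}\le\tn X\,\|R\|$. It also bounds the norm of every entry of $\mathsf E(X)$.

Now transpose Eq. (18). The difference $(\eta(\tilde U)G)^t-G^t\eta(\tilde U)^t$ is the transpose of $\sum_{i,j\le K}E_{ij}[\eta(\tilde U)_{ij},G]$, whose operator norm tends to zero by the first step. Hence
$$
G^tZ-\tilde G^tH^t=1+o(1) \eqno(20)
$$
in the norm $\tn{\cdot}$. The even and odd parts of this equation are $G_+^tZ+G_-^tH^t=1+o(1)$ and $G_-^tZ-G_+^tH^t=o(1)$. They combine into
$$
(G_+^t+iG_-^t)(Z-iH^t)=1+o(1).
$$
Since $H^t$ is Hermitian, $R=(Z-iH^t)^{-1}$ is bounded uniformly in $n$, and
$$
\tfrac12(R+R^\dagger)=(Z+H^tZ^{-1}H^t)^{-1}\le Z^{-1}.
$$
We multiply by $R$ on the right, apply $\mathsf E$ and take the Hermitian part. The result is $U_+^t\le Z^{-1}+o(1)$ in operator norm. Over $\mathfrak Q$ the entries commute, so we can transpose back to obtain Eq. (19).

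Third,
$$
U(z)\le Y\quad\hbox{over }\mathfrak Q,\quad\hbox{for all }z>\lambda. \eqno(21)
$$
The function $\|Y^{-1/2}U(z)Y^{-1/2}\|$ is continuous for $z>\lambda$ and tends to zero at infinity. If it equals $1$ at some $z$, then $\eta(U)\le\eta(Y)\le\lambda_0-Y^{-1}$ there. Equation (19) then gives $U\le(Y^{-1}+z-\lambda_0)^{-1}$, which makes the function smaller than $1$. So it never reaches $1$, and Eq. (21) follows.

Fourth, we let $z$ approach the spectrum. This is necessary because the average $U$ at fixed $z$ does not detect a few exceptional eigenvalues. In this step $\tr$ is the trace over $\mathbb C^K$. Set $b'=a$ in Eq. (18), average over $a$, take the trace and use $\tilde GH=1-z\tilde G$. For every $n$ and every $z>\|H\|$ we get
$$
z\tr(U+\tilde U)-2K=\tr\big(\eta(\tilde U)U\big). \eqno(22)
$$
This is a Clifford algebra version of the vanishing trace of even powers of a Grassmann matrix, used by Rosset [19]. With $D=-dU/dz=\mathsf E(G^2)\ge0$, its derivative is
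$$
\tr\big(\tilde D(z-\eta(U))\big)+\tr\big((z-\eta(\tilde U))D\big)=\tr(U+\tilde U). \eqno(23)
$$

For each $n$ the space is finite-dimensional, so $\|D(z)\|$ decreases continuously from $\infty$ to $0$ on $z>\|H\|$. Given $\ell\ge1$, choose $z_n$ with $\|D(z_n)\|=\ell$. Since $\|D\|\le(z-\|H\|)^{-2}$, a subsequence has $z_n\to z_*\in[\lambda,\lambda+1]$. For $z>z_n$ we have $\|U(z_n)-U(z)\|\le\ell(z-z_n)$. The class $U_*$ of the sequence $U(z_n)$ is therefore the norm limit of $U(z)$ as $z\downarrow z_*$. Its entries are even and commute, and $0\le U_*\le Y$.

Put $Z_*=z_*-\eta(U_*)$ and $\delta=\lambda-\lambda_0$. Let $S\ge0$ be the class of $D(z_n)+\tilde D(z_n)$. Adding Eq. (23) to its parity conjugate, we find
$$
\tr(SZ_*+Z_*S)=4\tr U_*,\qquad \delta\le Z_*\le\lambda+1,\qquad\|S\|\ge\ell. \eqno(24)
$$
The entries of $S$ need not commute with those of $Z_*$, so we localize in $Z_*$. On the compact set of numerical matrices between $\delta$ and $\lambda+1$, choose a continuous partition of unity with $m_0$ members, such that each matrix entry varies by at most $\delta/2K^2$ on each support. The number $m_0$ does not depend on $\ell$.

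Let $\chi\in\mathfrak Q$ be one member evaluated at $Z_*$, and let $Z_0$ be a matrix in its support. Then $(Z_*-Z_0)_{ij}\chi=\chi g_{ij}$ with $\|g_{ij}\|\le\delta/2K^2$. The matrix $S_\chi=\chi S\chi$ is positive. Hence its entries have norm at most $\|\tr S_\chi\|$, and $\tr(S_\chi Z_0)\ge\delta\tr S_\chi$. Multiplying Eq. (24) by $\chi$ on both sides gives
$$
4K\|Y\|\ge2\|\tr(S_\chi Z_0)\|-\delta\|\tr S_\chi\|\ge\delta\|\tr S_\chi\|.
$$
Since $\sum\chi=1$, we also have $\|\tr S\|^{1/2}\le\sum_\chi\|\tr S_\chi\|^{1/2}$. Therefore
$$
\ell\le\|S\|\le K\|\tr S\|\le4K^2m_0^2\|Y\|/\delta.
$$
This is false for large $\ell$, which proves Eq. (15).

\medskip

We now return to the field. Let $|0\rangle\in V$ be the Gaussian vector with $\langle0|W(p)|0\rangle=e^{-\theta p^2/4}$. Put
$$
|u\rangle=W(u)|0\rangle,\qquad d\mu(u)=\frac\theta{2\pi}d^2u,\qquad g_\theta(p)=\frac\theta{2\pi}e^{-\theta p^2/2}.
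$$
We use the standard relations [20]
$$
\int d\mu(u)\,W(u)MW(u)^\dagger=\tr M,\qquad\int d\mu(p)\,|\tr MW(p)|^2=\|M\|_2^2. \eqno(25)
$$

The field is controlled by its compression to a finite part of the plane. Let $P$ be a projection of rank $d$ on $V$, and put $P_u=W(u)PW(u)^\dagger$ and $k(p)=d^{-1}\tr\big(PW(p)PW(p)^\dagger\big)$. Equations (2) and (25) give
$$
\int d\mu(u)\,P_u=d,\qquad\int d\mu(u)\,P_uW(p)P_u=d\,k(p)W(p).
$$
Thus $Q_{k^2w}$ is a compression of the direct integral of the matrices $P_uQ_wP_u$. These all have the same norm, because $q_w$ is invariant under conjugation by $W(u)$. Using Eq. (12), we obtain for compactly supported $w$
$$
\nu(Q_w)\,\min_{{\rm supp}\,w}k\;\le\;\nu(PQ_wP)\;\le\;\nu(Q_w). \eqno(26)
$$

Assume for the moment that $w$ is continuous and has compact support. Expanding $M$ in Weyl operators and applying Plancherel's theorem gives $\int d\mu(u)|\langle u|M|u\rangle|^2=q_{g_\theta}(M)$. We replace $M$ by $MW(p)$ and integrate against $w(p)$. With $*$ denoting convolution, the result is
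$$
q_{w*g_\theta}(M)=\frac{2\pi}\theta\iint d\mu(u)\,d\mu(u')\;w(u-u')\,|\langle u'|M|u\rangle|^2. \eqno(27)
$$

Divide the $u$-plane into square cells of side $h$ with centres $hi$, $i\in\mathbb Z^2$. Let $T_i$ be the integral of $d\mu(u)|u\rangle\langle u|$ over cell $i$. Then $\sum_iT_i=1$ and $\tr T_i=N:=\theta h^2/2\pi$. For a square $B$ made of cells put $T_B=\sum_{i\in B}T_i$, and let $a_B(p)$ be the area of $B\cap(B+p)$. From $|\langle u|u'\rangle|^2=e^{-\theta|u-u'|^2/2}$ we have
$$
\tr\big(T_BW(p)T_BW(p)^\dagger\big)=\frac\theta{2\pi}(a_B*g_\theta)(p). \eqno(28)
$$

We keep $h$ and $B$ fixed and let $\theta\to\infty$. For a single cell and $p=0$, Eq. (28) shows that $\tr(T_i-T_i^2)=\varepsilon^2N$ with $\varepsilon\to0$. The eigenvalues of $T_i$ not exceeding $1-\varepsilon$ then have sum at most $\varepsilon N$. So at least $n=\lfloor(1-\varepsilon)N\rfloor$ eigenvalues exceed $1-\varepsilon$. Let $J_i$ map $\mathbb C^n$ isometrically into the span of their eigenvectors. Then $\|(1-T_i)J_i\|\le\varepsilon$. For $j\ne i$ we have $T_j\le1-T_i$, so $\|T_j^{1/2}J_i\|^2\le\varepsilon$ and $J_j^\dagger J_i\to0$.

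The row $(J_i)_{i\in B}$ is therefore within $o(1)$ of an isometry $J$ from $\bigoplus_{i\in B}\mathbb C^n$ into $V$. If $\pi_i$ projects onto the $i$th summand, then
$$
\|J^\dagger T_iJ-\pi_i\|\to0\quad(i\in B),\qquad\|J^\dagger(1-T_B)J\|\to0.
$$
Take $P=JJ^\dagger$, with rank $d$. Since $n/N\to1$, we have $\|P-T_B\|_2^2\le d-2\tr PT_B+\tr T_B=o(d)$. By Eq. (28), $k(p)\to a_B(p)/a_B(0)$ uniformly in $p$.

Let $s^+(i-j)$ and $s^-(i-j)$ be $h^2$ times the supremum and the infimum of $w(u-u')$, for $u$ in cell $i$ and $u'$ in cell $j$. For $s=s^\pm$ define
$$
Q^s=\frac1{\sqrt n}\sum_{i,j\in B}\sqrt{s(i-j)}\;E_{ij}\otimes C_{ij},\qquad\sigma=\sum_{i\in\mathbb Z^2}s(i), \eqno(29)
$$
where the $n\times n$ matrices $C_{ij}$ are as in Eq. (14). The covariance of $Q^s$ is $n^{-1}\sum s(i-j)\|\pi_jM\pi_i\|_2^2$. For both signs, $\sigma\to\int w$ as $h\to0$.

The covariance of $J^\dagger Q_wJ$ is $q_w(JMJ^\dagger)$. Since $w*g_\theta\to w$ uniformly, Eq. (25) shows that replacing $w$ by $w*g_\theta$ changes it by $o(1)\|M\|_2^2/n$. After this replacement, Eq. (27) places it between the two sums
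$$
\frac1N\sum_{i,j\in\mathbb Z^2}s^\pm(i-j)\,\tr\big(J^\dagger T_jJ\,M\,J^\dagger T_iJ\,M^\dagger\big).
$$
These differ from the covariances of $Q^{s^\pm}$ by $o(1)\|M\|_2^2/n$. By Eqs. (12) and (13), errors of this size change $\nu$ by $o(1)$. Hence
$$
\nu(Q^{s^-})-o(1)\le\nu(PQ_wP)\le\nu(Q^{s^+})+o(1). \eqno(30)
$$

\medskip

We can now prove the upper bounds. We have $\nu_r(Q^s)=\|H^{(r)}\|$, where
$$
H^{(1)}=E_{01}\otimes Q^s+{\rm h.c.},\qquad H^{(2)}=(E_{01}+E_{20})\otimes Q^s+{\rm h.c.} \eqno(31)
$$
act on two and three copies of the space. Both have the form (14). For $H^{(1)}$ we have $\eta(1)\le\sigma$, and $Y=\sigma^{-1/2}$ gives $\lambda_0\le2\sqrt\sigma$. For $H^{(2)}$ and $Y={\rm diag}(y_0,y,y)$ we have $\eta(Y)\le\sigma\,{\rm diag}(2y,y_0,y_0)$. The choice $y_0=\sigma^{-1/2}$, $y=(2\sigma)^{-1/2}$ gives $\lambda_0\le(1+\sqrt2)\sqrt\sigma$. We combine Eqs. (15), (26) and (30), then let $B$ grow to the whole plane and $h\to0$. The result is
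$$
\limsup_{\theta\to\infty}\nu_r(Q_w)\le\kappa_r\Big(\int w\Big)^{1/2},\qquad\kappa_1=2,\quad\kappa_2=1+\sqrt2. \eqno(32)
$$

Let $w_\Lambda$ be the indicator function of the disc $|p|\le\Lambda$. There is a universal constant $C_1$ such that
$$
\nu(Q_{w_\Lambda})\le C_1\Lambda\qquad\hbox{for all }\theta\hbox{ and }\Lambda. \eqno(33)
$$
By scaling it is enough to take $\Lambda=1$. For large $\theta$, dominate $w_1$ by a continuous function of compact support and use Eqs. (12) and (32). For bounded $\theta$, take $P=|0\rangle\langle0|$ in Eq. (26). Then $k=e^{-\theta p^2/2}$, and $PQ_{w_1}P$ is a single creation operator of norm at most $\sqrt\pi$. So $\nu(Q_{w_1})\le\sqrt\pi\,e^{\theta/2}$, and Eq. (33) follows.

A general $w$ satisfies $w\le16\|w\|_*\sum_{j\ge0}2^{-4j}w_{2^j}$. Equations (12) and (33) then give $\nu(Q_w)\le8C_1\|w\|_*^{1/2}$, which is Eq. (7). A nonnegative Schwartz function $w$ is the sum of a continuous nonnegative function of compact support and a nonnegative remainder with arbitrarily small $\|\cdot\|_*$. Thus Eq. (32) extends to all our wave packets. Squaring it gives the upper bounds in Eq. (8).

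\medskip

For the lower bounds, Eqs. (12), (26) and (30) allow us to cut off $w$ and work with $Q=Q^{s^-}$. We may take $\sigma$ arbitrarily close to $1$ and $B$ as large as needed.

Let $e$ be a basis vector in the cell at the origin. Let $\Phi$ be the Fock vector in which the modes in row $e$ of $Q$ are filled and all others are empty. Then $\zeta=Q^\dagger(e\otimes\Phi)$ has $\|\zeta\|^2=\sigma$, and the component of $Q\zeta$ along $e$ is $\sigma\Phi$. The other rows of $Q$ create particles in distinct empty modes, so they contribute at least $(\sigma-\max s^-/n)\|\zeta\|^2$ to $\|Q\zeta\|^2$. Hence $\|Q\|^2\ge2\sigma-\max s^-/n$. This proves the lower bound in Eq. (8).

To prove Eq. (9) we repeat such steps many times. Choose an even integer $L$ and an integer $m>L$. Put $p_j=((2L+1)^j,0)$ for $1\le j\le m$. Take $f$ such that $w$ consists of $m$ identical smooth bumps of radius $1/4L$ centred at the $p_j$. Take $1/h$ to be an integer, so that every bump contributes $\sigma/m$ to the sum of $s^-$.

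For $0\le l\le L$, let level $l$ consist of the cells whose centres lie within $l/4L$ of a point $\sum_jn_jp_j$, with integers $n_j$ satisfying $\sum_j|n_j|=l$. Different vectors $(n_j)$ of this kind give different integer points, so the levels are disjoint. We choose $B$ to contain them all. From a cell at level $l<L$, adding or subtracting a step from the $j$th bump leads to level $l+1$ whenever $n_j=0$. For each of the two signs, these steps have total weight at least $\gamma=(1-L/m)\sigma$.

By Eq. (12) we may delete all blocks of $Q$ except those joining consecutive levels. Let $\Phi$ now be the Fock vector in which the modes of $C_{ij}$ are empty if cell $i$ has the higher level, and filled otherwise. Let $\zeta_0=e\otimes\Phi$ lie in copy $0$ of Eq. (31), and let $\zeta_{l+1}$ be the part of $H^{(r)}\zeta_l$ at level $l+1$.

In $\zeta_l$, the modes joining levels $l$ and $l+1$ are still as in $\Phi$. Each term of $\zeta_{l+1}$ changes the occupation of a different one of these modes, so the terms are orthogonal. Therefore $\|\zeta_{l+1}\|^2\ge\gamma\|\zeta_l\|^2$. For $r=2$ and even $l$, both $Q$ and $Q^\dagger$ act on all of $\zeta_l$, and $\gamma$ is replaced by $2\gamma$. Since $\langle\zeta_{l+1},H^{(r)}\zeta_l\rangle=\|\zeta_{l+1}\|^2$, the trial vector $\sum_l\zeta_l/\|\zeta_l\|$ gives
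$$
\nu_r(Q)\ge\frac2{L+1}\sum_{l=0}^{L-1}\frac{\|\zeta_{l+1}\|}{\|\zeta_l\|}\ge\frac L{L+1}\,\kappa_r\sqrt\gamma. \eqno(34)
$$
Taking $L$ large, then $m$ large, and then $h$ small proves Eq. (9). This completes the proof of the main result.

\medskip

We next consider unequal times and the propagator. The field at time $t$ is $\Psi(f,t)=\Psi(e^{ith_D}f)$, where $h_D$ is the one-particle Dirac Hamiltonian. This evolution preserves $|\hat f(k)|$, and hence $w$ and the norms (5). With $\vartheta$ the step function, the Feynman Moyal propagator in a state $\omega$ is
$$
iS_\omega(f,t;g,t')=\vartheta(t-t')\,\omega\big(\Psi(f,t)\Psi(g,t')^\dagger\big)-\vartheta(t'-t)\,\omega\big(\Psi(g,t')^\dagger\Psi(f,t)\big). \eqno(35)
$$
In the vacuum it is the ordinary propagator [7]. In a general state its modulus is at most $(\mathcal N_\theta(f)\mathcal N_\theta(g))^{1/2}$ for normalized $f$ and $g$. Therefore
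$$
\limsup_{\theta\to\infty}\ \sup_{\omega,\;t\ne t'}|S_\omega(f,t;g,t')|\le4\,\|f\|\,\|g\|. \eqno(36)
$$
The expectation value of the anticommutator is a positive sesquilinear form in the two wave packets. The Cauchy--Schwarz inequality and Eq. (8) give
$$
\limsup_{\theta\to\infty}\ \sup_{\omega,\,t,\,t'}\big|\omega\big(\{\Psi(f,t),\Psi(g,t')^\dagger\}\big)\big|\le(3+2\sqrt2)\,\|f\|\,\|g\|. \eqno(37)
$$
Neither constant can be lowered. To see this, take $g=f$ as in Eq. (9) and let $t\downarrow t'$. The field is norm continuous in $t$ by Eq. (7).

The uniform bound also shows that degeneracy pressure survives the failure of the exclusion principle. Let $\Psi^+(\mathbf x)$ be the positive frequency part of the field, and let $H_0$ be the free Hamiltonian. For a unit vector $\zeta$ of finite energy, the particle density is $\rho(\mathbf x)=\|\Psi^+(\mathbf x)\zeta\|^2$, summed over spinor components. We follow Rumin's argument [21] and split $\Psi^+=\Psi^+_{\le\Lambda}+\Psi^+_{>\Lambda}$ at momentum $|k|=\Lambda$. Each component of $\Psi^+_{\le\Lambda}(\mathbf x)$ has the form (3) with $w\le2\Lambda(2\pi)^{-3}w_\Lambda$. By Eqs. (12) and (33), $\|\Psi^+_{\le\Lambda}(\mathbf x)\zeta\|\le C_2\Lambda^{3/2}$ with a universal $C_2$. Plancherel's theorem and the unitarity of $W$ then give
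$$
\begin{aligned}
\langle\zeta,H_0\zeta\rangle&\ge\int_0^\infty d\Lambda\int d^3x\,\|\Psi^+_{>\Lambda}(\mathbf x)\zeta\|^2\\
&\ge\int d^3x\int_0^\infty d\Lambda\,\big(\sqrt{\rho(\mathbf x)}-C_2\Lambda^{3/2}\big)_+^2
=C_3\int d^3x\,\rho(\mathbf x)^{4/3},
\end{aligned}\eqno(38)
$$
where $(\cdot)_+$ is the positive part. This is the relativistic Lieb--Thirring inequality of Daubechies [22], now for Moyal fermions. The constant $C_3>0$ depends neither on $\theta$ nor on the number of particles.

Thus the equalities of Ref. [7] do not extend to all states: at large $\theta$, every wave packet admits an occupation number close to $2$ or larger. The deviation is nevertheless limited by the optimal factors in Eqs. (36) and (37). We have not obtained a rate of convergence, and we have not determined the limit of $\mathcal N_\theta(f)$ for an individual $f$ or shown that it exists. We have also assumed $\theta^{0i}=0$. For a nondegenerate $\theta^{\mu\nu}$, the density $w$ becomes a singular measure on the mass shell, and the approximation by block matrices used here does not apply.

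\vskip 1cm
\noindent{\large\bf References}
\vskip 12pt

[1] H.S. Snyder, Phys. Rev. {\bf 71}, 38 (1947).

[2] A. Connes, {\sl Noncommutative Geometry} (Academic Press, 1994).

[3] S. Doplicher, K. Fredenhagen, and J.E. Roberts, Commun. Math. Phys. {\bf 172}, 187 (1995), hep-th/0303037.

[4] N. Seiberg and E. Witten, J. High Energy Phys. 09 (1999) 032, hep-th/9908142.

[5] M.R. Douglas and N.A. Nekrasov, Rev. Mod. Phys. {\bf 73}, 977 (2001), hep-th/0106048.

[6] R.J. Szabo, Phys. Rep. {\bf 378}, 207 (2003), hep-th/0109162.

[7] Z.Z. Ma, hep-th/0601094.

[8] A.P. Balachandran, G. Mangano, A. Pinzul, and S. Vaidya, hep-th/0508002.

[9] A. Liguori and M. Mintchev, Commun. Math. Phys. {\bf 169}, 635 (1995), hep-th/9403039.

[10] H. Grosse and G. Lechner, J. High Energy Phys. 11 (2007) 012, arXiv:0706.3992.

[11] M. Bo\.zejko, E. Lytvynov, and J. Wysocza\'nski, Commun. Math. Phys. {\bf 313}, 535 (2012), arXiv:1106.2933.

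[12] M.A. Rieffel, Mem. Amer. Math. Soc. {\bf 106}, no. 506 (1993).

[13] D. Buchholz, G. Lechner, and S.J. Summers, Commun. Math. Phys. {\bf 304}, 95 (2011), arXiv:1005.2656.

[14] D. Voiculescu, Invent. Math. {\bf 104}, 201 (1991); D. Shlyakhtenko, Pacific J. Math. {\bf 177}, 329 (1997).

[15] D. Shlyakhtenko, {\sl Failure of strong convergence of matrices with fermionic entries}, arXiv:2606.28648.

[16] A. Okounkov and A. Vershik, Selecta Math. (N.S.) {\bf 2}, 581 (1996).

[17] F. Lehner, Amer. J. Math. {\bf 121}, 453 (1999).

[18] U. Haagerup and S. Thorbj\o rnsen, Ann. of Math. {\bf 162}, 711 (2005).

[19] S. Rosset, Israel J. Math. {\bf 23}, 187 (1976).

[20] G.B. Folland, {\sl Harmonic Analysis in Phase Space} (Princeton University Press, 1989).

[21] M. Rumin, Duke Math. J. {\bf 160}, 567 (2011).

[22] I. Daubechies, Commun. Math. Phys. {\bf 90}, 511 (1983).

\end{document}
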